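\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=2cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PGamL}{\operatorname{P\Gamma L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}\ }
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Vertex-primitive, edge-transitive strongly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite strongly regular graph with a group $G$ of automorphisms that is primitive on vertices and transitive on edges. We determine $\Gamma$ whenever $G$ is neither affine nor almost simple: it is a square lattice graph, the complement of a square lattice graph, or one of two graphs on $784$ vertices that come from a construction of Mathon. This solves the classification problem for six of the eight O'Nan--Scott types, with no assumption on the rank of $G$.
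\end{abstract}

\maketitle

\section{Introduction}

A finite graph is \emph{strongly regular} with parameters $(v,k,\lambda,\mu)$ if it has $v$ vertices, is regular of valency $k$ with $0<k<v-1$, and two distinct vertices have $\lambda$ or $\mu$ common neighbours according as they are adjacent or not. An example is the \emph{lattice graph} $L_2(n)$. Its vertices are the ordered pairs from a set of size $n$, and two of them are adjacent when they agree in exactly one coordinate. Many other examples are orbital graphs of primitive permutation groups. Such graphs are edge-transitive, and one would like to know which primitive groups give rise to them.

For groups of rank $3$ there is a classical reduction: the group is affine or almost simple, or the graph is a lattice graph or its complement. Praeger, Saxl and Yokoyama~\cite{PSY} proved the corresponding result for all primitive distance-transitive graphs. More recently, Jin and Praeger~\cite{JP} treated the $2$-arc-transitive strongly regular graphs, and Allen~\cite{Allen} those with a non-affine primitive group of rank $4$. The general edge-transitive problem was introduced by Morris, Praeger and Spiga~\cite{MPS}. They showed that the graphs which are irreducible under normal quotients have quasiprimitive groups. Of the eight O'Nan--Scott types they excluded one, the holomorph simple type, and the others were left open.

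We settle this problem for all primitive groups that are not affine or almost simple. The rank $3$ conclusion survives, with exactly two exceptions. To describe them, let $\PSL_2(8)$ act primitively on a set $\Delta$ of size $28$. It has three orbits on unordered pairs, and each is a graph of valency $9$. We define graphs $\mathcal M_1$ and $\mathcal M_2$ on $\Delta^2$ as follows. Vertices $(x_1,x_2)$ and $(z_1,z_2)$ with $x_1\ne z_1$ and $x_2\ne z_2$ are adjacent in $\mathcal M_1$ if $\{x_1,z_1\}$ and $\{x_2,z_2\}$ lie in the same orbit, and in $\mathcal M_2$ if they lie in different orbits. The parameters are $(784,243,82,72)$ and $(784,486,298,306)$. Both $\mathcal M_1$ and the complement of $\mathcal M_2$ are due to Mathon; see \cite[Section~6D]{BvL}.

\begin{Thm}\label{main}
Let $\Gamma$ be a strongly regular graph, and let $G\le\Aut(\Gamma)$ be primitive on vertices and transitive on edges. Then one of the following holds:
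\begin{itemize}
\item[(i)] $G$ is affine or almost simple;
\item[(ii)] $\Gamma$ is $L_2(n)$ or its complement, for some $n\ge5$;
\item[(iii)] $\Gamma$ is $\mathcal M_1$ or $\mathcal M_2$, and the socle of $G$ is $\PSL_2(8)\times\PSL_2(8)$.
\end{itemize}
Conversely, each graph in \textup{(ii)} and \textup{(iii)} has a vertex-primitive, edge-transitive group of product action type.
\end{Thm}

Most of the work concerns subgroups of wreath products $H\wr S_r$ in product action. When $r=2$ and $H$ has rank $3$, this case is related to the fusion problem solved by Herman, Joshi and Meagher~\cite{HJM}. Here both $r$ and the rank of $H$ are arbitrary. We do not classify the graphs in case~(i), and we do not treat quasiprimitive groups that are imprimitive.

Section~\ref{sec:prelim} collects our tools, and Theorem~\ref{main} is proved in Sections~\ref{sec:diag} and~\ref{sec:prod}. The proof depends on the Classification of Finite Simple Groups.

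\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ and $G$ are as in Theorem~\ref{main}. We write $A$ for the adjacency matrix of $\Gamma$, and $I$, $J$ and $\mathbf 1$ for an identity matrix, an all-ones matrix and an all-ones vector. We first recall some standard facts~\cite[Chapter~1]{BVM}. By primitivity, $\Gamma$ and its complement are connected, so $0<\mu<k$. On $\mathbf 1^\perp$ the matrix $A$ has two eigenvalues $\theta>0>\tau$. They are integers if $v$ is a square, and they satisfy
\begin{equation}\label{eq:srg}
\theta+\tau=\lambda-\mu,\qquad \theta|\tau|=k-\mu,\qquad \mu v=(k-\theta)(k-\tau)=k^2+(\mu-\lambda)k-(k-\mu).
\end{equation}
Put $L=k/\mu$ and $\omega=\max\{\theta,|\tau|\}/k$. Then
\begin{equation}\label{eq:dense}
k>\frac{v}{L+1}\qquad\text{and}\qquad \omega^2<\frac{L}{\sqrt{2v}-3/2}.
\end{equation}
The first inequality follows from \eqref{eq:srg}. The second follows from the first, from $\tr A^2=vk$, and from the absolute bound $v\le f(f+3)/2$, which holds for the multiplicity $f$ of either $\theta$ or $\tau$.

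The next lemma is a positivity argument in the manner of Delsarte~\cite{Del}.

\begin{La}\label{psd}
\begin{itemize}
\item[(i)] Let $Z$ be a real positive semidefinite matrix indexed by the vertices, with $Z\mathbf 1=0$. If $Z$ has the constant value $z_0$ on the diagonal and $z$ on edges, then $\tau z_0\le kz\le\theta z_0$.
\item[(ii)] If $\mathbf 1^\perp$ contains a $G$-invariant real subspace of dimension $m\ge1$, then $\omega\ge1/m$.
\end{itemize}
\end{La}

\begin{proof}
For (i), we have $\tau\tr Z\le\tr(AZ)\le\theta\tr Z$. For (ii), let $Z$ be $v/m$ times the orthogonal projection onto the subspace. It has diagonal $1$ and a constant value $z$ on edges, so $|z|\le\omega$. Its entrywise square $Z\circ Z$ is positive semidefinite with row sums $v/m$, so (i) also applies to $Z\circ Z-J/m$. This gives $1/m-\omega^2\le\omega(1-1/m)$, that is, $\omega\ge1/m$.
\end{proof}

We also need an analogue of the subdegree condition for flag-transitive linear spaces (see~\cite{BDD}).

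\begin{La}\label{div}
Let $g=k/\gcd(k,\mu)$. Then $1<L\le g$ and $g$ divides $v-1$. If a $G$-invariant graph on the vertices of $\Gamma$ has valency $\ell$, then $g$ divides $2\ell$.
\end{La}

\begin{proof}
The first statement holds because $\mu<k$ and $k$ divides $\mu(v-1)$, by \eqref{eq:srg}. An invariant graph $Y$ contains all edges of $\Gamma$ or none. Since $g\mid k$, we may assume that it contains none. There are $v\ell\mu/2$ paths of length two in $\Gamma$ whose ends are adjacent in $Y$. By edge-transitivity, each edge of $\Gamma$ lies in exactly $2\ell\mu/k$ of them.
\end{proof}

By the O'Nan--Scott Theorem (see \cite{LPS}, \cite[Chapter~4]{DM} and \cite{PS}), if $G$ is not affine or almost simple, then it has one of the following forms. Here $T$ is a non-abelian simple group, $r\ge2$, and $G_x$ is a vertex stabiliser.
\begin{itemize}
\item \emph{Diagonal} (types HS and SD). The socle is $T^r$, $v=|T|^{r-1}$, and $G_x\le\Aut(T)\times S_r$.
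\item \emph{Twisted wreath} (type TW). The socle $T^r$ is regular, and $G_x$ permutes its $r$ simple factors faithfully.
\item \emph{Product} (types PA, HC and CD). The vertex set is $\Delta^r$ and $S^r\le G\le H\wr S_r$, where $H$ is an almost simple or diagonal primitive group on $\Delta$ with non-regular socle $S$. The group $G$ is transitive on the coordinates, and the stabiliser of a coordinate induces $H$ on that coordinate.
\end{itemize}

For the rest of this section, $H$, $S$ and $\Delta$ are as in the product case, and $n=|\Delta|\ge5$. We use two known results.
\begin{itemize}
\item[(H1)] If $n\le9$, then $S$ is $2$-transitive. If $H$ is transitive on unordered pairs, then either $S$ is $2$-transitive, or $n=28$, $S=\PSL_2(8)$ and $H=\PGamL_2(8)$. See \cite[Section~7.7 and Appendix~B]{DM}.
\item[(H2)] A primitive group whose non-trivial subdegrees are all equal and greater than $1$ is affine or almost simple. A transitive almost simple group with this property is $2$-transitive, or is $A_7$ or $S_7$ on the $21$ pairs, or has degree $q(q-1)/2$ with $q=2^f\ge8$. In the last case it is $\PSL_2(q)$ or $\PGamL_2(q)$, with subdegree $q+1$ or $f(q+1)$ respectively. See \cite[Theorems~1.1 and~1.2]{BGLPS}.
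\end{itemize}

A \emph{class} is an orbit of $H$ on unordered pairs of distinct points of $\Delta$. We regard a class $C$ as a graph with adjacency matrix $A_C$, and we denote the valencies of classes $C,D,\dots$ by $c,d,\dots$. Each class is connected, and has valency at least $3$ because $H$ is insoluble. The orbitals of $S$ contained in $C$ all have the same valency $s_C$. There are $j_C=c/s_C$ of them.

\begin{La}\label{subdeg}
We have $s_C\ge2$, and $s_C\ge12$ if $H$ is diagonal. If $s_C=2$ for some $C$, then $n\ge15$, every $s_D$ is a power of $2$, and the classes $D$ with $s_D=2$ have total valency at most $n/3-1$.
\end{La}

\begin{proof}
Let $R=S_\delta\ne1$. The fixed points of $R$ form a block for $H$, so $s_C\ge2$. If $H$ is diagonal, then $s_C$ is the index in $T$ of the centraliser of a non-trivial subgroup. A non-trivial conjugacy class of $T$ does not have prime power size, by Burnside's theorem. It does not have size $6$ or $10$, because the simple transitive groups of these degrees have centreless point stabilisers. So $s_C\ge12$.

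Suppose that $s_C=2$, so that $S$ is simple. An element of $S$ of odd order that fixes a point fixes its neighbours in $C$, and hence is trivial. Thus $R$ is a $2$-group. Since $H_\delta$ is maximal, $N_S(R)=R$. So $R$ is a Sylow subgroup of $S$, and it is non-abelian by Burnside's transfer theorem. An involution $z\in R'$ fixes every point in an $R$-orbit of length at most $2$.

By the Baer--Suzuki theorem, $z$ inverts an element $a\in S$ of odd order greater than $1$. The group $\langle a\rangle$ is semiregular, and $z$ fixes at most one point in each of its orbits. Hence $z$ fixes at most $n/3$ points (compare~\cite{Gheri}), which gives the bound on the total valency. Finally $c$ is even, so $c\ge4$ and $n\ge15$.
\end{proof}

Suppose that there are exactly two classes $C,D$. They are then complementary strongly regular graphs. For each eigenvalue $\rho$ of $A_C$ on $\mathbf 1^\perp$, the matrix
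\begin{equation}\label{eq:Phi}
\Phi_\rho=I+\frac{\rho}{c}A_C-\frac{1+\rho}{d}A_D
\end{equation}
is $n/f$ times the projection onto the $\rho$-eigenspace, where $f$ is the multiplicity of $\rho$.

\begin{La}\label{conf}
If there are exactly two classes $C,D$, and $c=d$, then $A_C$ has an eigenvalue $\rho$ on $\mathbf 1^\perp$ with $\rho(\rho+1)>c/2$.
\end{La}

\begin{proof}
The trace of $A_C^2+A_C$ on the $2c$-dimensional space $\mathbf 1^\perp$ is $c^2$. So if the lemma fails, the eigenvalues of $A_C$ on this space are the two roots of $x^2+x=c/2$, each with multiplicity $c$, and $A_C^2=(c/2)(I+J)-A_C$. The same holds for $A_D$. As $|H|$ is even, some non-trivial orbital of $H$ is self-paired, so $H$ has rank $3$ or $4$. In rank $3$, (H2) leaves only $A_7$ and $S_7$ on pairs. There the eigenvalues are integers, whereas the roots of $x^2+x=5$ are not.

In rank $4$ we may write $A_C=B+B^{\mathsf T}$, where $B$ is the matrix of an orbital of $H$. The centraliser algebra of $H$ is commutative, and has three common complex eigenspaces in $\mathbf 1^\perp$. The real skew-symmetric matrix $K=B-B^{\mathsf T}$ is therefore non-zero on exactly two of them. These two are complex conjugate, and their sum is the $\rho$-eigenspace of $A_C$ for some $\rho$. Since $K^2$ has diagonal $-c$, we get $K^2=-c\,\Phi_\rho$. In particular, $\rho$ is an integer. On pairs in $C$, the matrix $4BB^{\mathsf T}=A_C^2-K^2$ has the entry $c/2-1+\rho=(\rho+1)^2-2$. This is not divisible by $4$, a contradiction.
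\end{proof}

At one point we shall bound $n$ in terms of $|\Out(S)|$ and then run through the simple groups, a device used also in~\cite{BPP}. The following lemma contains the required check.

\begin{La}\label{table}
Suppose that $S$ is simple, $\Out(S)$ is non-abelian and $n<44|\Out(S)|$. Then the rank of $S$ on $\Delta$ is at most $\max\{6,n/22\}$.
\end{La}

\begin{proof}
The simple groups with non-abelian outer automorphism group are among $\PSL_m(q)$ with $\gcd(m,q-1)\ge3$, $\PSU_m(q)$ with $\gcd(m,q+1)\ge3$, $\mathrm{P}\Omega_8^+(q)$, $\mathrm{P}\Omega^\pm_{2m}(q)$ with $m\ge5$ and $q$ odd, $E_6(q)$ and ${}^2E_6(q)$. Comparing $44|\Out(S)|$ with the minimal degrees in \cite[Table~4]{GMPS} leaves the groups in Table~\ref{tab}. Their possible degrees and ranks are as shown~\cite{Atlas,RD}. The two ranks greater than $6$ satisfy $8<280/22$ and $11<336/22$.
\end{proof}

\begin{table}[ht]
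\begin{tabular}{llll}
\toprule
$S$ & $|\Out(S)|$ & $n$ & rank of $S$\\
\midrule
$\PSL_3(4)$ & $12$ & $21,56,105,120,280,336$ & $2,3,6,4,8,11$\\
$\PSL_3(7)$, $\PSL_3(13)$, $\PSL_3(16)$ & $6,6,24$ & $57,183,273$ & $2,2,2$\\
$\PSL_4(5)$ & $8$ & $156$ & $2$\\
$\PSU_3(5)$ & $6$ & $50,126,175$ & $3,2,4$\\
$\PSU_3(8)$ & $18$ & $513$ & $2$\\
$\PSU_4(3)$ & $8$ & $112,126,162,280$ & $3,3,3,3$\\
$\Omega_8^+(2)$ & $6$ & $120,135$ & $3,3$\\
\bottomrule
\end{tabular}
\medskip
\caption{The actions arising in Lemma~\ref{table}.}\label{tab}
\end{table}

\section{Proof of Theorem~\ref{main}: diagonal and twisted wreath types}\label{sec:diag}

Suppose that $G$ is diagonal or twisted wreath, with socle $T_1\times\dots\times T_r\cong T^r$, and put $t=|T|\ge60$. We derive a contradiction. Type HS was excluded in~\cite{MPS}, but it needs no separate treatment here.

Let $g$ be as in Lemma~\ref{div}. Since $v$ is a power of $t$, the number $g$ is coprime to $t$, and so is odd. Let $p$ be a prime divisor of $g$. Rowley~\cite{Rowley} proved that a finite group with a fixed-point-free group of automorphisms of coprime order is soluble. Hence a Sylow $p$-subgroup of $\Aut(T)$ fixes some $a\ne1$ in $T$, and the set $X$ of images of $a^{\pm1}$ under $\Aut(T)$ has size coprime to $p$.

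Let $X_i$ be the copy of $X$ in $T_i$, and join each vertex to its images under $X_1\cup\dots\cup X_r$. This graph is $G$-invariant. Its valency is $r|X|$, or $|X|$ in the diagonal case with $r=2$. By Lemma~\ref{div}, the $p$-part of $g$ divides $r$. Therefore $g\mid r$. In particular $L\le r$ and $r\notin\{2,4\}$.

The group $G_x$ has at most two orbits on the neighbours of $x$, so \eqref{eq:dense} gives $v<2(r+1)|G_x|$. For both types it follows that
\[
t^{r-2}<2\,(r+1)!\,|\Out(T)|.
\]
If $r=3$, then $g=3$ does not divide $t$. So $T$ is a Suzuki group ${}^2B_2(2^f)$ with $|\Out(T)|=f$, and $t<48f$, which is false. In general $|\Out(T)|<t$, because $T$ is $2$-generated. Thus $60^{r-3}<2(r+1)!$, which is false for $5\le r\le11$.

Finally let $r\ge12$. Consider the products of all but two of the $T_i$ in the diagonal case, and of all but one in the twisted wreath case. Each product has $t$ orbits on vertices, and so has a fixed space of dimension $t-1$ in $\mathbf 1^\perp$. The sum of these spaces is $G$-invariant, and has dimension less than $r^2t/2$. Lemma~\ref{psd}(ii) and \eqref{eq:dense} give $\sqrt v<r(r^2t/2)^2$. Hence $60^{(r-5)/2}<r^5/4$, which is false for $r\ge12$.

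\section{Proof of Theorem~\ref{main}: product types}\label{sec:prod}

Now let $S^r\le G\le H\wr S_r$ act on $\Delta^r$, so that $v=n^r$. For an edge $\{x,z\}$ and a class $C$, let $r_C$ be the number of coordinates $i$ with $\{x_i,z_i\}\in C$. This number does not depend on the edge, and we say that $C$ \emph{occurs} if $r_C>0$. Adjacent vertices differ in exactly $w=\sum_Cr_C$ coordinates. Since $\Gamma$ has diameter $2$, we have $r\le2w$.

If $w=1$, then $r=2$. Any two vertices $(\delta,\delta)$ and $(\delta',\delta')$ have a common neighbour, so there is only one class, and $\Gamma=L_2(n)$. We assume from now on that $w\ge2$.

\begin{La}\label{lines}
For an edge $\{x,z\}$, let $m_i(x,z)\ge1$ be the number of neighbours of $x$ that agree with $z$ outside coordinate $i$. If $\{x_i,z_i\}\in C$, then $m_i(x,z)$ is a multiple of $s_C$ and is at most $c$. The mean $M=\frac1r\sum_im_i(x,z)$ does not depend on the edge, and
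\[
L=\frac{n-1}{M-1}.
\]
\end{La}

\begin{proof}
The first assertion holds because $G_x$ contains $S_{x_i}$ acting on coordinate $i$ alone, and because $r_C$ is constant. Consider the orbits of $x$ and $z$ under the $i$th factor of $S^r$. Both have size $n$, and counting the edges between them gives $m_i(x,z)=m_i(z,x)$. So $M$ is constant, by edge-transitivity. The $n-1$ other vertices in the orbit of $x$ are not adjacent to $x$. Counting paths of length two from $x$ to these vertices gives $\mu(n-1)=\sum_{z\sim x}(m_i(z,x)-1)$. Now average over $i$.
\end{proof}

\begin{La}\label{quot}
Suppose that $w=r$. Let $Q(\delta,\delta')$ be the number of neighbours with $i$th coordinate $\delta'$ of a vertex with $i$th coordinate $\delta$. Then
\[
Q=\sum_C\frac{k\,r_C}{rc}A_C,
\]
the eigenvalues of $Q$ on $\mathbf 1^\perp$ lie in $\{\theta,\tau\}$, and $|\tau|\ge k/(n-1)$. Moreover:
\begin{itemize}
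\item[(i)] if $Q$ is a multiple of $J-I$, then $\tau=-k/(n-1)$ and $\theta=n-M$;
\item[(ii)] otherwise, $\theta/m$ and $\tau/m$ are algebraic integers for every common divisor $m$ of the entries of $Q$;
\item[(iii)] if some class does not occur, then $\theta\ge\alpha/3$, where $\alpha$ is the least positive entry of $Q$.
\end{itemize}
\end{La}

\begin{proof}
The matrix $Q$ is the quotient of $A$ by the orbit partition of $S^{r-1}$. It is symmetric and $H$-invariant, and the formula follows from transitivity on coordinates. Its eigenvalues are eigenvalues of $A$, and $\tr Q=0$ gives the bound on $|\tau|$. Part (i) follows from \eqref{eq:srg} and Lemma~\ref{lines}. In (ii), both $\theta$ and $\tau$ are eigenvalues of $Q$.

For (iii), the union of the classes that do not occur is connected and not complete. It therefore has an induced path $\delta_1,\delta_2,\delta_3$. The vector $f$ with entries $1,-2,1$ at these points, and $0$ elsewhere, satisfies $2\alpha\le f^{\mathsf T}Qf\le6\theta$.
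\end{proof}

\subsection{$r\ge3$}

We show that this case is impossible. We shall use the following identity for real sequences $(a_i)$ and $(b_i)$ of length $r$, in which a bar denotes the mean over $i$:
\begin{equation}\label{eq:cov}
\frac1{r(r-1)}\sum_{i\ne j}a_ib_j=\bar a\,\bar b-\frac{\overline{ab}-\bar a\,\bar b}{r-1}.
\end{equation}

\begin{Claim}\label{c:2tr}
$S$ is not $2$-transitive. In particular, $n\ge10$.
\end{Claim}

\begin{proof}
Suppose that $S$ is $2$-transitive. Then two vertices are adjacent exactly when the set of coordinates in which they differ belongs to a fixed family $\mathcal F$ of $w$-sets. By Lemma~\ref{lines},
\[
\frac\mu k=\frac wr\cdot\frac{n-2}{n-1}.
\]
Let $w\ge3$, and let $x,x'$ differ in just the first two coordinates. They are not adjacent. In these two coordinates, a common neighbour either agrees with neither vertex, or agrees once with each. If $\pi$ is the proportion of members of $\mathcal F$ that contain $\{1,2\}$, then
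\[
\frac\mu k\le\pi\Big(\frac{n-2}{n-1}\Big)^2+2\Big(\frac wr-\pi\Big)\frac1{n-1}<\frac wr\cdot\frac{n-2}{n-1},
\]
because $n\ge5$. So $w=2$ and $r\le4$.

Now take two vertices that differ in every coordinate. If $r=3$, they have at most $6(n-2)$ common neighbours, but $k=3(n-1)^2$ and $\mu=2(n-1)(n-2)$. If $r=4$, they have at most $6$, but $k\ge2(n-1)^2$ and $\mu\ge(n-1)(n-2)$. Both are impossible.
\end{proof}

\begin{Claim}
$w=r$.
\end{Claim}

\begin{proof}
Suppose that $a=r-w\ge1$, and let $\Xi=(nI-J)/(n-1)$. Form two matrices indexed by the vertices. The $(x,z)$-entry of the first is the mean of $\Xi(x_i,z_i)$ over $i$, and that of the second is the mean of $\Xi(x_i,z_i)\Xi(x_j,z_j)$ over $i\ne j$. Both satisfy Lemma~\ref{psd}(i) with diagonal $1$. Their values $\kappa_1,\kappa_2$ on edges therefore lie in $[\tau/k,\theta/k]$. By \eqref{eq:cov},
\[
\kappa_1=\frac{an-r}{r(n-1)},\qquad \kappa_1^2-\kappa_2=\frac{aw\,n^2}{r^2(r-1)(n-1)^2}>\frac1{r^2}.
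\]
By Lemmas~\ref{subdeg} and~\ref{lines}, $M-1\ge w/r\ge1/2$, and $M-1\ge1$ if $n\le14$. Hence $L\le0.13n^2$. For $r\ge4$ we have $\sqrt{2v}-3/2>1.39\,n^{r/2}$, so \eqref{eq:dense} gives
\begin{equation}\label{eq:omega}
\omega^2<9.4\cdot10^{-r/2}.
\end{equation}
Since $\omega^2+\omega>1/r^2$, we have $\omega>1/(r^2+1)$. This contradicts \eqref{eq:omega} for $r\ge10$, so $r\le9$. If $a\ge2$, then $r\ge4$ and $\omega\ge\kappa_1\ge(20-r)/(9r)$, which again contradicts \eqref{eq:omega}.

Thus $a=1$, so $\kappa_1>0$ and $\kappa_2=-(2n-r)/(r(n-1)^2)$. From $\kappa_1|\kappa_2|\le\theta|\tau|/k^2<1/k$ and $n\ge10$ we obtain
\[
k<\frac{r^2(n-1)^3}{(n-r)(2n-r)}<\frac{81r^2n}{(10-r)(20-r)}.
\]
On the other hand $M-1\ge2/3$, so $k>2n^{r-1}/3$ by \eqref{eq:dense}. Hence $2(10-r)(20-r)10^{r-2}<243r^2$, which is false for $3\le r\le9$.
\end{proof}

Lemma~\ref{quot} now applies. Also $M\ge2$, so \eqref{eq:dense} gives
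\begin{equation}\label{eq:klow}
k>\frac{(M-1)n^r}{n+M-2}\ge n^{r-1}.
\end{equation}

\begin{Claim}
At least two classes occur.
\end{Claim}

\begin{proof}
Suppose that only $C$ occurs, so that $Q=(k/c)A_C$. If $c<n-1$, then $(k/c)^2\le\theta|\tau|<k$ by Lemma~\ref{quot}(ii). So $k<c^2$, contrary to \eqref{eq:klow}.

Hence $c=n-1$, and (H1) gives $n=28$ and $s_C=9$. Lemma~\ref{quot}(i) and \eqref{eq:srg} yield $\theta=28-M$ and $k=\theta+(M-1)28^{r-1}$. The second matrix in the previous proof now has the value $1/27^2$ on edges, so $k\le729\theta$. As $M\ge9$, this forces $r=3$ and $M\le14$. Since $9$ divides $3M$, we have $M\in\{9,12\}$, so $k\in\{6291,8640\}$. But the stabiliser of $x$ in $S^3$ has orbits of length $729$ on the neighbours of $x$, and $729$ divides neither number.
\end{proof}

Fix a vertex $x$, and choose a neighbour $z$ uniformly at random. Let $p_i$ and $p_{ij}$ be the distributions of $z_i$ and $(z_i,z_j)$, and write $\|p\|^2$ for the sum of the squares of the probabilities. Count the walks of length two from $x$ to the vertices that agree with $x$ in the chosen coordinates. None of these vertices is adjacent to $x$, so
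\begin{equation}\label{eq:norm}
k^2\|p_i\|^2=k-\mu+\mu n^{r-1},\qquad k^2\|p_{ij}\|^2=k-\mu+\mu n^{r-2}.
\end{equation}
Put $W=n\|p_i\|^2-1$ and $W'=n^2\|p_{ij}\|^2-2W-1$. With respect to uniform measure, $W$ is the squared norm of $np_i-1$. Likewise, $W'$ is the squared norm of the component of $n^2p_{ij}$ orthogonal to all functions of one coordinate.

\begin{Claim}
$r=3$.
\end{Claim}

\begin{proof}
Choose $C$ with $0<r_C<r$. Let $u_i$ be the indicator function of the neighbourhood of $x_i$ in $C$, normalised to have mean $0$ and variance $1$ on $\Delta$. The mean $m$ and variance $\sigma^2$ of the sequence $u_1(z_1),\dots,u_r(z_r)$ do not depend on $z$, and
\[
\frac{\sigma^2}{r-1}=\frac{r_C(r-r_C)}{r^2(r-1)}\cdot\frac{n^2}{c(n-c)}\ge\frac4{r^2}.
\]
By the Cauchy--Schwarz inequality, $|\mathbb E\,u_i(z_i)|\le\sqrt W$ and $|\mathbb E\,u_i(z_i)u_j(z_j)|\le\sqrt{W'}$. Averaging over coordinates and using \eqref{eq:cov}, we get
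\[
W+W'\ge m^2+\Big(m^2-\frac{\sigma^2}{r-1}\Big)^2\ge\frac{16}{r^4}.
\]
The last step uses $4/r^2\le1/2$. By \eqref{eq:norm}, $W+W'=n(n-1)(k-\mu)/k^2$. Therefore $k<r^4n(n-1)/16$. This contradicts $k>n^{r-1}$ if $r\ge5$, or if $r=4$ and $n\ge15$. If $r=4$ and $10\le n\le14$, then $M\ge3$, and \eqref{eq:klow} gives $k>2n^4/(n+1)>16n(n-1)$, again a contradiction.
\end{proof}

It remains to exclude $r=3$. By \eqref{eq:norm}, \eqref{eq:srg} and $k>n^2$,
\begin{equation}\label{eq:three}
\frac{\|p_1\|^2}{\|p_{12}\|^2}=n+1-\frac nM,\qquad W=\frac{\mu-\lambda}k+\frac{(n-1)(k-\mu)}{k^2}<\frac M{n-1}.
\end{equation}
We bound $\|p_{12}\|^2$ from below by applying the Cauchy--Schwarz inequality to each unordered pair of classes. If three classes $C,D,D'$ occur, then
\[
\frac{\|p_1\|^2}{\|p_{12}\|^2}\le\frac{2(cd+cd'+dd')}{c+d+d'}\le\frac23(n-1),
\]
so $M<3$. If two classes occur, with $r_C=2$ and $r_D=1$, then
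\[
\frac{\|p_1\|^2}{\|p_{12}\|^2}\le\frac{4/c+1/d}{1/c^2+2/(cd)}=\frac{c(c+4d)}{2c+d}\le\frac{21}{25}(c+d),
\]
because $17c^2-37cd+21d^2\ge0$. So $M<25/4$. As $3M$ is an integer, $M\le6$ in both cases.

Suppose that the classes with $s_C=2$ account for at least two coordinates of an edge. By Lemma~\ref{subdeg}, $n\ge15$, and $p_1$ has mass at least $2/3$ on fewer than $n/3$ points. Then $W>4/3+1/9-1>6/14$, contrary to \eqref{eq:three}. Lemmas~\ref{subdeg} and~\ref{lines} now show that $M\ge3$, and that $M\ge10/3$ unless $s_C=3$ for every class that occurs. In particular, just two classes occur, say with $r_C=2$ and $r_D=1$.

Suppose that there is a further class. Then $c+d\le n-4$, so $W\ge4/(n-4)$. Hence $M>4$ by \eqref{eq:three}, and $k>3n^3/(n+2)\ge5n^2/2$ by \eqref{eq:klow}. Lemma~\ref{quot}(iii) gives $\theta>k/(9n)$, so $\mu-\lambda<|\tau|<9n$. Now \eqref{eq:three} gives $W<10n/k<4/n$, a contradiction.

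So $C$ and $D$ are the only classes. By Lemma~\ref{subdeg} and (H2), applied to $S$, we cannot have $s_C=s_D=3$. Thus $M\ge10/3$, and
\begin{equation}\label{eq:last}
k>\frac{7n^3}{3n+4}>\frac94(n-1)^2\ge9cd.
\end{equation}
Let $\Phi,\Phi'$ be the two matrices \eqref{eq:Phi}, with off-diagonal entries $\phi_C,\phi_D$ and $\phi'_C,\phi'_D$. From $\Phi\mathbf 1=\Phi'\mathbf 1=0$ and $\Phi\Phi'=0$ we get
\[
c\phi_C+d\phi_D=c\phi'_C+d\phi'_D=c\phi_C\phi'_C+d\phi_D\phi'_D=-1,
\]
and hence $(\phi_C-\phi_D)(\phi'_C-\phi'_D)=-n/(cd)$. The numbers $\eta=(2\phi_C+\phi_D)/3$ and $\eta'=(2\phi'_C+\phi'_D)/3$ are eigenvalues of $Q/k$ on $\mathbf 1^\perp$, so $\eta\eta'\ge-\theta|\tau|/k^2$. Apply Lemma~\ref{psd}(i) to the mean of $\Phi(x_i,z_i)\Phi'(x_j,z_j)$ over $i\ne j$. By \eqref{eq:cov},
\[
\frac\theta k\ge\eta\eta'+\frac n{9cd},\qquad\text{so}\qquad\frac\theta k\Big(1+\frac{|\tau|}k\Big)\ge\frac n{9cd}.
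\]
Since $|\tau|\ge k/(n-1)$, we have $1+|\tau|/k\le n|\tau|/k$. It follows that $1/k>\theta|\tau|/k^2\ge1/(9cd)$, which contradicts \eqref{eq:last}.

\subsection{$r=2$}

Here $w=2$ and $v=n^2$, so $\theta$ and $\tau$ are integers. By \eqref{eq:srg} and Lemmas~\ref{lines} and~\ref{quot},
\begin{gather}
\mu(n-1)=k(M-1),\qquad \mu-\lambda=(M-1)(n+1)+1-k,\label{eq:two}\\
Q^2=(\lambda-\mu)Q+(k-\mu)I+\mu nJ.\label{eq:Q2}
\end{gather}
Note also that $\mu-\lambda<|\tau|<k/\theta$. Let $e$ be the total valency of the classes that do not occur.

\case{Case 1. One class $C$ occurs, and $e>0$.}
Then $Q=MA_C$ and $k=Mc$, and $s=s_C$ divides both $M$ and $c$. Evaluating \eqref{eq:Q2} on a pair outside $C$ shows that $M^2\mid\mu n$. Also $Ms\mid\mu(n-1)$ by \eqref{eq:two}, so $Ms\mid\mu$. Since $\mu=Mc(M-1)/(c+e)<M^2$, we have $\mu\le M(M-s)$. This rearranges to
\[
(s-1)c\le(M-s)e.
\]
By Lemma~\ref{quot}(ii), $\theta\ge M$. So $c>\mu-\lambda=(M-1)(e+2)+1-c$, and therefore $(M-1)e<2c$. The two inequalities force $s=2$. But then $e>2c$ by Lemma~\ref{subdeg}, a contradiction.

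\case{Case 2. One class occurs, and $e=0$.}
If $S$ is $2$-transitive, then $\Gamma$ is the complement of $L_2(n)$. Otherwise $S=\PSL_2(8)$ and $n=28$, by (H1). The non-trivial orbitals of $S$ have symmetric matrices $A_i$, for $i\in\mathbb Z_3$, which are permuted cyclically by a field automorphism $\sigma$. Since $H$ is $2$-transitive, $\sigma$ also permutes cyclically their three common eigenspaces $V_a$ in $\mathbf 1^\perp$. We may therefore write the eigenvalue of $A_i$ on $V_a$ as $\eta_{i-a}$. The traces of $A_0$, $A_0^2$ and $A_0A_1$ give
\begin{equation}\label{eq:eta}
\sum_i\eta_i=-1,\qquad\sum_i\eta_i^2=19,\qquad\sum_i\eta_i\eta_{i+1}=-9.
\end{equation}
The matrix $A$ is a sum of terms $A_i\otimes A_j$, in which each $i$ and each $j$ appears $M/9$ times. If $M=27$, then $\Gamma$ is the complement of $L_2(28)$. Otherwise, after applying a power of $\sigma$ to one coordinate, $A$ is either $B_\pm=\sum_iA_i\otimes A_{\pm i}$ or $(J-I)\otimes(J-I)-B_\pm$. The plus sign gives $\mathcal M_1$ and $\mathcal M_2$.

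Consider the minus sign. We have $(\theta,\tau)=(28-M,-M)$, so for either form of $A$ the eigenvalues of $B_-$ on the spaces $V_a\otimes V_b$ lie in $\{19,-9\}$. These eigenvalues are the three numbers $\sum_i\eta_i\eta_{l-i}$, for $l\in\mathbb Z_3$. Their sum is $1$, so one of them is $19$. By the equality case of the Cauchy--Schwarz inequality, two of the $\eta_i$ coincide. By \eqref{eq:eta}, their common value is a root of $3y^2+2y-9$. No root of this polynomial is an algebraic integer, so the minus sign does not arise.

\case{Case 3. Two classes $C,D$ occur.}
Say $c\ge d$. Then $Q=\alpha A_C+\beta A_D$, where $k=2\alpha c=2\beta d$ and $\alpha\le\beta$. By Lemma~\ref{lines}, $2M=\alpha+\beta$, $s_D\mid\alpha$, $s_C\mid\beta$ and $\alpha\le d$.

Suppose that $Q$ is a multiple of $J-I$. Then $c=d=(n-1)/2$ and $\tau/k=-1/(2c)$. For $\rho$ as in Lemma~\ref{conf}, the matrix $\Phi_\rho\otimes\Phi_\rho$ has the value $-\rho(\rho+1)/c^2<\tau/k$ on edges, contrary to Lemma~\ref{psd}(i). So Lemma~\ref{quot}(ii) applies, and $y=\gcd(\alpha,\beta)$ divides $\lambda-\mu$.

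Write $2d/\alpha=2c/\beta=b/q$ in lowest terms. Then $b/q\ge2$, the integer $b$ divides $2j_C$ and $2j_D$, and
\begin{equation}\label{eq:ab}
k=\frac bq\,\alpha\beta,\qquad kM=\alpha\beta(c+d),\qquad M(c+d)-k=\tfrac12(\beta-\alpha)(c-d)\ge0.
\end{equation}
By \eqref{eq:dense}, $M(c+d)\ge k>(M-1)n^2/(n+M-2)$. Since $2\le M\le n$, it follows that
\begin{equation}\label{eq:half}
c+d>n/2.
\end{equation}

\begin{Claim}\label{c:mu}
The number $\mu/(\alpha\beta)$ is less than $1$ and is an integer multiple of $1/(2q)$.
\end{Claim}

\begin{proof}
By \eqref{eq:two} and \eqref{eq:ab}, $\mu<kM/(c+d)=\alpha\beta$. The matrices $A_D^2$ and $A_CA_D+A_DA_C$ are symmetric and $H$-invariant. Let $p$ be the value of the first on $C$, and $p'$ the value of the second on $D$. Computing $\tr(A_CA_D^2)$ in two ways gives $2cp=dp'$, so $2\beta^2p=\alpha\beta p'$. Evaluating \eqref{eq:Q2} on $C$ now shows that $y\alpha\mid2\mu n$. In the same way $y\beta\mid2\mu n$, and so $\alpha\beta\mid2\mu n$. Finally, $2\mu=2\mu n-k(\alpha+\beta-2)$ and $qk=b\alpha\beta$.
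\end{proof}

\begin{Claim}\label{c:q}
$q\ge2$.
\end{Claim}

\begin{proof}
Suppose that $q=1$. Then $b\ge2$, $k=b\alpha\beta$ and $\mu=\alpha\beta/2$, so $n-1=2b(M-1)$. By \eqref{eq:two}, the condition $\lambda\ge0$ becomes
\[
b\big(2(M-1)^2-\alpha\beta\big)+2M-1\le\alpha\beta/2.
\]
If $M\ge4$, then $\alpha\beta\le M^2$ shows that the left side is at least $2M^2-6M+3>M^2/2$, which is impossible. So $\alpha+\beta\le7$. Now $\alpha\beta$ is even, and if $\alpha=2$ then $\beta$ is even by Lemma~\ref{subdeg}. Hence $(\alpha,\beta)$ is $(3,4)$, $(2,4)$ or $(2,2)$. The first two pairs violate the displayed inequality. The third gives $s_C=s_D=2$, so $c+d<n/3$, contrary to \eqref{eq:half}.
\end{proof}

\begin{Claim}\label{c:11}
$c+d<11b$.
\end{Claim}

\begin{proof}
Put $\varepsilon=2e\mu/k$. By \eqref{eq:two} and \eqref{eq:ab}, $e\mu+k=(\alpha\beta-\mu)(c+d)$. Dividing by $k/2$ and using Claim~\ref{c:mu}, we obtain
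\[
\varepsilon+2=2M\Big(1-\frac\mu{\alpha\beta}\Big)\ge\frac Mq=\frac{c+d}b.
\]
It suffices to show that $\varepsilon<9$, so suppose that $\varepsilon\ge9$. Then $2M>11$ and $e>0$. Lemma~\ref{quot}(iii) gives $\mu-\lambda<3k/\alpha=6c$. Since $(M-1)e=\varepsilon(n-1)/2$, equations \eqref{eq:two} and \eqref{eq:ab} give
\[
6c>\mu-\lambda>\Big(\frac\varepsilon2-1\Big)(c+d)+\frac12(\beta-\alpha)(c-d).
\]
Put $u=(c-d)/(c+d)$, so that $\beta-\alpha=2Mu$. The last inequality says that $\varepsilon<8+6u-2Mu^2\le8+9/(2M)<9$, a contradiction.
\end{proof}

We now interpret Claim~\ref{c:q} in terms of $H$. Let $\mathcal C$ and $\mathcal D$ be the sets of orbitals of $S$ in $C$ and $D$. The arcs of $\Gamma$ with first coordinate in $C$ form a union of products $O\times O'$, for $(O,O')$ in a set $\mathcal E\subseteq\mathcal C\times\mathcal D$. Since $k/2=|\mathcal E|s_Cs_D$, we have
\[
b/q=2j_Cj_D/|\mathcal E|.
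\]
The subgroup $G^+$ of $G$ that preserves each coordinate is transitive on the corresponding edges. So $\mathcal E$ is either a single $G^+$-orbit $\mathcal E_0$, or the union of $\mathcal E_0$ and its reverse. The projections $\mathcal C_0$ and $\mathcal D_0$ of $\mathcal E_0$ are $H$-orbits, and $j_C/|\mathcal C_0|$ and $j_D/|\mathcal D_0|$ lie in $\{1,2\}$.

Suppose that the stabiliser in $H$ of some $O\in\mathcal C_0$ is normal in $H$. Then its stabiliser in $G^+$ is normal in $G^+$, and so has orbits of equal length on $\mathcal D_0$. Hence $|\mathcal E_0|$ divides $|\mathcal C_0||\mathcal D_0|$, and $q=1$, contrary to Claim~\ref{c:q}. The same argument applies to $\mathcal D_0$. Thus $H/S$ acts on both $\mathcal C_0$ and $\mathcal D_0$ with non-normal stabilisers. It follows that $H/S$ is non-abelian, and that
\[
3\le j_C,j_D\le|H:S|.
\]
Let $j=\min\{j_C,j_D\}$. By Claim~\ref{c:11}, $c+d<22j$. So $s_C+s_D<22$, and $S$ is simple by Lemma~\ref{subdeg}. By \eqref{eq:half}, $n<44j\le44|\Out(S)|$. But the rank of $S$ exceeds $2j\ge\max\{6,n/22\}$. This contradicts Lemma~\ref{table}, so Case~3 does not arise.

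\medskip
Only the converse in Theorem~\ref{main} remains. For $n\ge5$, the group $S_n\wr S_2$ is primitive of product action type, and is edge-transitive on $L_2(n)$ and on its complement. By \eqref{eq:eta}, the eigenvalues on $\mathbf 1^\perp$ are $19,-9$ for $\mathcal M_1$ and $10,-18$ for $\mathcal M_2$, so both graphs are strongly regular. The primitive group generated by $\PSL_2(8)\wr S_2$ and $(\sigma,\sigma)$ has two orbits on the matrices $A_i\otimes A_j$, given by $i=j$ and by $i\ne j$. It is therefore edge-transitive on both graphs. This completes the proof of Theorem~\ref{main}.

\end{document}
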